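\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hb}{\overline H}
\newcommand{\Reg}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{teorema}{Theorem}[section]
\newtheorem{prop}[teorema]{Proposition}
\newtheorem{lemma}[teorema]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[teorema]{Remark}
\newtheorem{example}[teorema]{Example}

\begin{document}

\title[Large time behavior for perturbations of periodic Hamiltonians]
{On the large time behavior for compactly supported perturbations of periodic
Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
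We consider the equation $u_t+G(x,Du)=0$ in $\R^d$, where $G$ is strictly convex
and superlinear in the momentum and agrees outside a ball with a periodic
Hamiltonian $H$. The dimension and the sign of $G-H$ are arbitrary. We prove that
$u(\cdot,t)+ct$ converges to a stationary solution, for an explicit constant $c$,
for a class of initial data that contains the almost periodic, the compactly
supported and the piecewise affine ones. If the effective Hamiltonian $\Hb$ of $H$
satisfies $D\Hb(0)=0$, convergence holds for every bounded uniformly continuous
datum. This condition is also necessary when $G=H$ and $\Hb$ is differentiable at
$0$. We deduce that the Peierls barrier on $\R^d$ is a limit, and not only a lower
limit. These results extend Fathi's convergence theorem to a setting where the
Aubry set need not be compact and minimizers can make arbitrarily long excursions.
\end{abstract}

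\maketitle

\section*{Introduction}

This paper deals with the behavior, as $t\to+\infty$, of the viscosity solution $u$
of the Cauchy problem
\begin{equation}\label{CP}
u_t+G(x,Du)=0\quad\hbox{in $\R^d\times(0,+\infty)$},\qquad u(\cdot,0)=u_0 .
\end{equation}
The Hamiltonian $G$ is continuous, strictly convex and superlinear in the momentum.
For $x$ outside a ball, it coincides with a Hamiltonian $H$ which is
$\Z^d$--periodic in $x$. A typical instance is $G=H-V$ with $V\in C_c(\R^d)$.

When $G$ and $u_0$ are both periodic, there is a constant $c$ such that
$u(\cdot,t)+ct$ converges to a solution of
\begin{equation}\label{EP}
G(x,Du)=c\qquad\hbox{in $\R^d$.}
\end{equation}
This is Fathi's convergence theorem \cite{F98}; see \cite{BS1,DS} for continuous
Hamiltonians. We ask what remains of it when $G$, or $u_0$, is no longer periodic.

Let $\Hb$ be the effective Hamiltonian of $H$, and let $c_f(G)$ be the least $c$
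for which \eqref{EP} has a subsolution, bounded or not. Our first result holds for
every $G$ as above.

\begin{mainthm}\label{thm1}
Let $u_0=g+\varphi+\psi$, where
\begin{itemize}
\item[(i)] $g$ is convex and Lipschitz, and the set
$Q:=\{p:\inf_x(g(x)-p\cdot x)>-\infty\}$ is closed;
\item[(ii)] $\varphi$ is almost periodic in the sense of Bohr;
\item[(iii)] $\psi$ is continuous and $\lim_{r\to+\infty}\psi(rz)$ exists in $\R$,
uniformly for $|z|=1$.
\end{itemize}
Set $c:=\max\{c_f(G),\min_Q\Hb\}$. Then $u(\cdot,t)+ct$ converges, locally
uniformly in $\R^d$ as $t\to+\infty$, to a solution $u_\infty$ of \eqref{EP}. If
$u_0^-$ denotes the largest subsolution of \eqref{EP} below $u_0$, then $u_\infty$
is the least solution of \eqref{EP} above $u_0^-$.
\end{mainthm}

Condition (i) is met by $g=0$, by norms and by maxima of finitely many affine
functions. Convergence extends to finite minima of such data, hence to all
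piecewise affine data, see Remark \ref{rem:min}.

We next drop all structure assumptions on $u_0$. Set
$c(G):=\max\{c_f(G),\Hb(0)\}$.

\begin{mainthm}\label{thm2}
The following holds.
\begin{itemize}
\item[\bf(I)] If $c_f(G)>\Hb(0)$, the conclusions of Theorem \ref{thm1} hold with
$c=c(G)$ for every uniformly continuous $u_0$ which is bounded from below.
\item[\bf(II)] The same is true if $c_f(G)=\Hb(0)$ and $\Hb$ is differentiable at
$0$ with $D\Hb(0)=0$.
\item[\bf(III)] If $c_f(G)<\Hb(0)$, there is a bounded Lipschitz $u_0$ for which
$u(0,t)+c(G)t$ is bounded and has no limit.
\end{itemize}
In particular, if $G=H$ and $\Hb$ is differentiable at $0$, convergence holds for
all bounded uniformly continuous data if and only if $D\Hb(0)=0$.
\end{mainthm}

We always have $c_f(G)\geq\min\Hb$, so the condition $D\Hb(0)=0$ places every
perturbation $G$ in case (I) or (II). Recall that $\partial\Hb(0)$ is the set of
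rotation vectors of the Mather measures for $H$. Thus $\Hb$ is differentiable at
$0$ if there is only one such measure, which is generic among Tonelli Hamiltonians
\cite{Mane}. Theorem \ref{thm2} says nothing when $c_f(G)=\Hb(0)$ and
$\partial\Hb(0)\neq\{0\}$. In that case Theorem \ref{thm1} still applies, but
convergence can fail for general bounded data, see Example \ref{ex1}.

Finally, let $h_t(y,x)$ be the least action, for the Lagrangian of $G$, of a curve
joining $y$ to $x$ in time $t$.

\begin{maincor}\label{cor3}
For all $x,y\in\R^d$, the limit
$\lim_{t\to+\infty}\big(h_t(y,x)+c_f(G)\,t\big)$ exists and is finite.
\end{maincor}

For $G=H$, this means that the lower limit defining the Peierls barrier on the
universal cover of the torus (cf.\ \cite{PS}) is a limit.

A useful example is $G(x,p)=|p|^2/2+b(x)\cdot p-V(x)$, with $b$ a Lipschitz
periodic vector field. Here $\Hb(0)=0$, and $\partial\Hb(0)$ is the rotation set of
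the flow of $b$ on the torus. If this set is $\{0\}$, Theorem \ref{thm2} gives
convergence for all bounded uniformly continuous data and all $V\in C_c(\R^d)$. The
orbits of $b$ in $\R^d$ are not required to be bounded or recurrent.

\smallskip
The study of large time behavior in the compact setting goes back to
\cite{NR,F98}. In the whole space, Barles and Souganidis \cite{BS2} showed that
convergence can fail for bounded data, even if $G$ does not depend on $x$. Case
(III) is an adaptation of their example.

The positive results in $\R^d$ are of several kinds. The papers \cite{BR,BLNP}
treat Hamiltonians of eikonal type. Ishii \cite{I08} treats strictly convex
Hamiltonians under assumptions which make the Aubry set compact. Case (I) belongs
to that framework, see also \cite{II3}, and we include it only because it requires
no further work. The real line is studied in \cite{II2}.

The closest earlier results are due to Ichihara and Ishii. In \cite{II1} they prove
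convergence for upper semi-periodic Hamiltonians and lower semi-almost periodic
data. For local perturbations these are one-sided conditions: they allow the
Lagrangian or the datum to be raised, but not lowered. In \cite{II3} they give
three general criteria, formulated along extremal curves, together with sufficient
conditions for them. They also obtain the description of $u_\infty$ stated in
Theorem \ref{thm1}, which extends a formula of \cite{DS}. So in Theorem \ref{thm1}
it is the existence of the limit that is at stake.

To our knowledge, Theorem \ref{thm1}, Theorem \ref{thm2}(II) and Corollary
\ref{cor3} were open for $d\geq2$ even in the case $G=H$. This includes the case of
a general periodic $H$ and a nonpositive datum with compact support. The obstacle
is that a minimizer may start near the origin, travel arbitrarily far, and come
back along a different route.

\smallskip
Our proof starts from the idea with which Capuzzo Dolcetta and Davini \cite{CDD}
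solved the vanishing discount problem for $G=H-V$ on the line. They separate the
part of an optimal curve that stays near the perturbation from the part that leaves
it. The occupation measure of the second part is lost at infinity, but its
projection on the torus converges to a Mather measure for $H$. Davini \cite{D26}
has recently extended this decomposition to $\R^d$, again for the discounted
problem. Neither paper studies the large time behavior of \eqref{CP}.

We use the escaping mass to build curves. The goal is to turn a minimizer that is
good for one time horizon into competitors that are almost as good for all large
horizons. On the torus one can insert a nearly closed piece of a Mather orbit. In
$\R^d$ such a piece need not close up, and it may run into the perturbation. We
therefore let the limit measure record the direction in which mass is lost, and the
order in which this happens. From these data we extract finitely many Mather
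measures whose rotation vectors form a polygon that avoids the origin, except at
its ends. A theorem of Stromquist and Woodall \cite{SW} turns the polygon into a
bounded number of arcs, with any prescribed total duration, lying in suitable
half-spaces. These half-spaces replace the monotonicity of optimal curves used in
\cite{CDD}.

Cutting a curve into boundedly many pieces and reassembling them is a device of
Burago \cite{Bu}, brought to Hamilton--Jacobi equations by Tran and Yu \cite{TY}.
There the reassembly costs $O(1)$, whereas we need $o(1)$. We achieve this by
exchanging the arcs for one duration with the arcs for a longer one, chosen to have
almost the same endpoints modulo $\Z^d$.

\smallskip
Section \ref{sec:prel} fixes the assumptions and states the results we quote.
Section \ref{sec:crit} contains estimates on critical values and on the action. In
Section \ref{sec:meas} we state the main proposition, divide its proof into a
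confined and an escaping case, and study the measures at infinity. The two cases
are treated in Sections \ref{sec:conf} and \ref{sec:esc}. The results above are
deduced in Section \ref{sec:conv}. The Appendix contains two counterexamples.

\numberwithin{equation}{section}

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and assumptions}
We write $B_r$ for the open ball of radius $r$ centered at $0$, $\Sph$ for the unit
sphere, and $\pi:\R^d\to\T^d$ for the projection. Curves are absolutely continuous.
The duration of $\gamma:[t_0,t_1]\to\R^d$ is $\ell(\gamma):=t_1-t_0$, and its
displacement is $\Delta\gamma:=\gamma(t_1)-\gamma(t_0)$. An \emph{excursion outside
$B_r$} is the restriction of $\gamma$ to the closure of a connected component of
$\{|\gamma|>r\}$. Straight segments are always traveled at unit speed. The constant
$C$ may change from line to line.

Throughout, $G,H\in C(\R^d\times\R^d)$ satisfy:
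\begin{itemize}
\item[(G1)] $G(x,\cdot)$ is strictly convex for every $x$;
\item[(G2)] $G(x,p)/|p|\to+\infty$ as $|p|\to+\infty$, uniformly in $x$;
\item[(G3)] $H$ is $\Z^d$--periodic in $x$, and $G(x,p)=H(x,p)$ for $|x|\geq R$.
\end{itemize}
Then $H$ satisfies (G1)--(G2) too. For $F=G,H$ we set
\[
L_F(x,q):=\sup_p\{p\cdot q-F(x,p)\},\qquad
A_F(\gamma):=\int_{t_0}^{t_1}L_F(\gamma,\dot\gamma)\,ds .
\]
The Lagrangian $L_F$ is continuous and convex in $q$. It is superlinear and locally
bounded in $q$, uniformly in $x$. The action $A_F$ is lower semicontinuous for the
uniform convergence of equi-Lipschitz curves. The action of a segment is at most
$C$ times its length.

\subsection{Stationary equations}
Solutions and subsolutions are meant in the viscosity sense. The facts in this
subsection are standard, see \cite{BCD,FM,FS,LPV}. Subsolutions of $F(x,Dv)=a$ are
Lipschitz. They are exactly the functions $v$ such that
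\begin{equation}\label{dom}
v(\gamma(t_1))-v(\gamma(t_0))\leq A_F(\gamma)+a\,\ell(\gamma)
\qquad\hbox{for every curve $\gamma$.}
\end{equation}
They exist if and only if $a\geq c_f(F)$. If $a<c_f(F)$, there is a closed curve
$\gamma$ with $A_F(\gamma)+a\,\ell(\gamma)<0$.

The number $\Hb(p)$ is the least level $a$ at which $H(x,Dv)=a$ has a subsolution
$v$ with $v(x)-p\cdot x$ periodic. The function $\Hb$ is convex and superlinear. By
\eqref{dom}, every curve satisfies
\begin{equation}\label{perlow}
A_H(\gamma)\geq p\cdot\Delta\gamma-\Hb(p)\,\ell(\gamma)-C_p ,
\end{equation}
where $C_p$ does not depend on $\gamma$ and can be omitted if $\gamma$ is closed.

\subsection{The Cauchy problem}
For uniformly continuous $u_0$, the solution of \eqref{CP} is given by the
Lax--Oleinik semigroup (see \cite{I08,II3}):
\begin{equation}\label{LO}
u(x,t)=\mathcal S_tu_0(x):=\inf\big\{u_0(\gamma(0))+A_G(\gamma)\,:\,
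\gamma:[0,t]\to\R^d,\ \gamma(t)=x\big\}.
\end{equation}
We call $u_0(\gamma(0))+A_G(\gamma)$ the \emph{cost} of $\gamma$. The operators
$\mathcal S_t$ are monotone, commute with infima and do not increase the sup
distance. Solutions of $G(x,Dv)=0$ are fixed points of $\mathcal S_t$.

If $u_0$ is Lipschitz, then $u$ is $K$--Lipschitz on $\R^d\times[0,+\infty)$ for
some $K$, and the infimum in \eqref{LO} is attained. All minimizers are
$\kappa$--Lipschitz, with $\kappa\geq1$ independent of $(x,t)$. Indeed, the action
of a piece $\eta$ of a minimizer is an increment of $u$, so it is at most
$K(|\Delta\eta|+\ell(\eta))$. Since $L_G\geq(K+1)|q|-C$, we get
$|\Delta\eta|\leq(K+C)\ell(\eta)$.

\subsection{Two quoted results}
The first is the optimal error estimate in periodic homogenization, read at unit
scale.

\begin{teorema}[{\cite[Theorem 1.1]{TY}}]\label{thm:TY}
Let $u_0$ be Lipschitz. Let $v$ and $\bar v$ solve $v_t+H(x,Dv)=0$ and
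$\bar v_t+\Hb(D\bar v)=0$ with datum $u_0$. Then $|v-\bar v|\leq C$ on
$\R^d\times[0,+\infty)$, where $C$ depends only on $H$, $d$ and $\|Du_0\|_\infty$.
\end{teorema}

In \cite{TY} the datum is also bounded. This restriction is removed by truncation,
since minimizers have bounded speed.

\begin{teorema}[\cite{SW}]\label{thm:SW}
Given $n$ nonatomic Borel probability measures on a compact interval and
$\lambda\in[0,1]$, there is a union of at most $n$ intervals which has mass
$\lambda$ for each of them.
\end{teorema}

We also use two elementary facts on convex cones in $\R^d$. If an integrable
function takes values in a convex cone containing $0$, closed or not, then so does
its integral. A nonzero element of the convex cone generated by a set is a positive
combination of linearly independent elements of that set.

\section{Critical values and action estimates}\label{sec:crit}

\begin{prop}\label{prop:cf}
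We have $c_f(G)\geq c_f(H)=\min\Hb$.
\end{prop}

\begin{proof}
Let $v$ be a subsolution of $G(x,Dv)=c_f(G)$. Let $v_n$ be the average of the
functions $v(\cdot+k)-v(k)$ over $k\in\{n,\dots,2n-1\}^d$. By (G3) and convexity,
$H(x,Dv_n)\leq c_f(G)$ a.e.\ on any given ball, once $n$ is large. If $k$ is a
vector of the canonical basis, then $\|Dv_n(\cdot+k)-Dv_n\|_\infty\leq C/n$. Hence
any locally uniform limit point of $(v_n)$ is a subsolution of $H(x,Dw)=c_f(G)$
with periodic gradient. This gives $\min\Hb\leq c_f(G)$, and likewise
$\min\Hb\leq c_f(H)$. The inequality $c_f(H)\leq\min\Hb$ is clear.
\end{proof}

Replacing $G(x,p)$ with $G(x,P+p)-c$ turns $u$ into $u-P\cdot x+ct$, $\Hb$ into
$\Hb(P+\cdot)-c$, and $c_f(G)$ into $c_f(G)-c$. We call this \emph{normalizing by
$(P,c)$}. If $c\geq\max\{c_f(G),\Hb(P)\}$, it leads to
\begin{equation}\label{N}\tag{N}
c_f(G)\leq0,\qquad \Hb(0)\leq0 .
\end{equation}

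\begin{lemma}\label{lem:low}
Assume \eqref{N}. There is $C_0$ such that $A_G(\gamma)\geq-C_0$ and
$A_H(\gamma)\geq-C_0$ for every curve $\gamma$.
\end{lemma}

\begin{proof}
For $A_H$, use \eqref{perlow} with $p=0$. This also bounds $A_G(\gamma)$ if
$\gamma$ avoids $\overline B_R$. Otherwise, cut $\gamma$ at its first and last
visits to $\overline B_R$. On the two outer pieces $A_G=A_H$. By \eqref{dom}, the
action of the middle piece is at least $-\operatorname{osc}_{\overline B_R}v$,
where $v$ is a fixed subsolution of $G(x,Dv)=0$.
\end{proof}

The next lemma is the only place where convexity has to be strict.
Reparametrization estimates of this kind are classical, cf.\ \cite{DS,I08}.

\begin{lemma}\label{lem:time}
Assume \eqref{N} and let $\kappa,C_1,\Lambda,\eps>0$. There is $t_0$ with the
following property. Let $\gamma$ be $\kappa$--Lipschitz, with duration $T\geq t_0$
and $A_G(\gamma)\leq C_1$, and let $|T'-T|\leq\Lambda$. Then the linear
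reparametrization of $\gamma$ with duration $T'$ has action at most
$A_G(\gamma)+\eps$.
\end{lemma}

\begin{proof}
The reparametrization with duration $(1+\delta)T$ has action
\[
f(\delta):=\int_0^T(1+\delta)\,
L_G\Big(\gamma,\frac{\dot\gamma}{1+\delta}\Big)\,ds .
\]
By (G1)--(G2), $D_qL_G$ exists and is continuous. By (G3), the function
$L_G-q\cdot D_qL_G$ is uniformly continuous on $\R^d\times\overline B_{2\kappa}$.
Hence $|f'(\delta)-f'(0)|\leq T\omega(|\delta|)$ for $|\delta|\leq1/2$, with a
modulus $\omega$ independent of $\gamma$.

Fix $\delta_0\in(0,1/2)$. Lemma \ref{lem:low} gives
$f(\pm\delta_0)-f(0)\geq-(C_0+C_1)$, and so
$|f'(0)|\leq(C_0+C_1)/\delta_0+T\omega(\delta_0)$. If
$|\delta|\leq\Lambda/T\leq\delta_0$, we obtain
\[
|f(\delta)-f(0)|\leq
\Lambda\Big(\frac{C_0+C_1}{T\delta_0}+2\,\omega(\delta_0)\Big).
\]
It remains to choose first $\delta_0$ small and then $t_0$ large.
\end{proof}

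\begin{prop}\label{prop:finite}
Let $Q\subset\R^d$ be nonempty, compact and convex, with support function
$\sigma_Q$. Assume $u_0\leq\sigma_Q+C$ and set $c:=\max\{c_f(G),\min_Q\Hb\}$. Then
$\liminf_{t\to+\infty}(u(x,t)+ct)<+\infty$ for every $x$.
\end{prop}

\begin{proof}
Normalize by $(P,c)$, where $P$ minimizes $\Hb$ on $Q$. Then \eqref{N} holds,
$0\in Q$, $\sigma_Q\geq0$ and $\Hb(0)=\min_Q\Hb$. It is enough to find curves of
arbitrarily long duration and bounded cost which end in a fixed ball, because they
can be joined to $x$ by a segment.

\smallskip\noindent
{\bf Case 1: $\Hb(0)=0$.} Apply Theorem \ref{thm:TY} to the datum $\sigma_Q$. By
Hopf's formula, $\bar v(0,t)=-t\min_Q\Hb=0$. So there are equi-Lipschitz curves
$\eta_t:[0,t]\to\R^d$ with $\eta_t(t)=0$ and
$\sigma_Q(\eta_t(0))+A_H(\eta_t)\leq C$. By Lemma \ref{lem:low},
$\sigma_Q(\eta_t(0))\leq C$, and every piece of $\eta_t$ has $H$--action at most
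$C$.

An excursion of $\eta_t$ outside $B_R$ ends on $\partial B_R$, and it starts on
$\partial B_R$ or at $\eta_t(0)$. Since $A_G=A_H$ on it, its cost is bounded. If
the durations of these excursions are unbounded, we are done. Otherwise, all the
$\eta_t$ lie in a fixed ball. We then translate them by a fixed vector of $\Z^d$ so
that they avoid $B_R$.

\smallskip\noindent
{\bf Case 2: $\Hb(0)=-b<0$.} Now $c_f(G)=0$. For $\delta\in(0,b/2)$, take a closed
curve $\zeta$ with $A_G(\zeta)-\delta\ell(\zeta)<0$. By \eqref{perlow}, $\zeta$
meets $B_R$, and we may let it start there. Again by \eqref{perlow}, an excursion
outside $B_R$ of duration $\ell$ contributes at least $b\ell/2-C$ to
$A_G-\delta\ell$. The chord joining its endpoints contributes at most $C$. So there
is $\ell_0$, independent of $\delta$, such that all excursions longer than $\ell_0$
can be replaced with chords while keeping $A_G(\zeta)-\delta\ell(\zeta)<0$.

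Repeat $\zeta$ periodically. Given $t>0$, cut the resulting curve into consecutive
pieces with endpoints in $\overline B_R$ and durations in $[t,t+\ell_0]$. The time
average of $L_G$ is less than $\delta$, so one of the pieces has action at most
$\delta(t+\ell_0)$. This is at most $1$ if $\delta$ is small.
\end{proof}

\section{Minimizing curves and measures}\label{sec:meas}

\subsection{The main proposition}
In Sections \ref{sec:meas}--\ref{sec:esc} we assume that \eqref{N} holds, that
$u_0$ is Lipschitz and bounded from below, and that $x\in\R^d$ is a point such that
\[
a:=\liminf_{t\to+\infty}u(x,t)<+\infty .
\]
By Lemma \ref{lem:low}, $a$ is finite. We also assume one of the following:
\begin{itemize}
\item[\bf(A)] $\Hb(0)<0$ or $\partial\Hb(0)=\{0\}$;
\item[\bf(B)] $u_0=g+\varphi+\psi$, with $g$ convex and $\varphi,\psi$ as in
Theorem \ref{thm1}.
\end{itemize}

\begin{prop}\label{prop:main}
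Let $t_k\uparrow+\infty$ and $\eps>0$. There is $\Lambda>0$ such that, for
infinitely many $k$, there exists a $\kappa$--Lipschitz curve $\zeta_k$ ending at
$x$, with duration in $[t_k,t_k+\Lambda]$ and cost at most $a+\eps$.
\end{prop}

The proof occupies the rest of this section and the next two. Choose
$T_n\to+\infty$ with $u(x,T_n)\to a$. Let $\gamma_n:[0,T_n]\to\R^d$ be a minimizer
for $u(x,T_n)$, extended by $x$ after time $T_n$, and put $y_n:=\gamma_n(0)$. Lemma
\ref{lem:low} gives
\begin{equation}\label{bounds}
u_0(y_n)\leq C,\qquad
A_G(\gamma_n|_J)\leq C\quad\hbox{for every interval $J\subset[0,T_n]$.}
\end{equation}
Up to a subsequence, one of the following occurs.
\begin{itemize}
\item \emph{Confined case:} all the $\gamma_n$ lie in a fixed ball.
\item \emph{Escaping case:} $\gamma_n$ has an excursion outside $B_{r_n}$, defined
on an interval $I_n=[\alpha_n,\alpha_n+\ell_n]$, where
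$\max\{R,|x|\}<r_n\to+\infty$ and $\ell_n/r_n\to+\infty$.
\end{itemize}
Indeed, suppose that, for some $r>|x|$, the durations of the excursions outside
$B_r$ stay bounded along a subsequence. Then we are in the confined case, since the
$\gamma_n$ are $\kappa$--Lipschitz and end at $x$. Otherwise, for each large
integer $j$, there are arbitrarily large $n$ such that $\gamma_n$ has an excursion
outside $B_j$ of duration at least $j^2$.

\subsection{Measures at infinity}
For the rest of this section we are in the escaping case. Up to a subsequence, the
$\kappa$--Lipschitz curves
\[
\Gamma_n(s):=\gamma_n(\alpha_n+s\ell_n)/\ell_n,\qquad s\in[0,1],
\]
converge uniformly to a curve $\Gamma$. The excursion ends on $\partial B_{r_n}$,
so $\Gamma(1)=0$. Set $Y:=\Gamma(0)$.

\begin{lemma}\label{lem:Y}
If $Y\neq0$, then {\rm(B)} holds and $\alpha_n=0$ for large $n$. Moreover,
\begin{equation}\label{data}
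g(y+\lambda Y)\leq g(y)\ \ \hbox{for all $y\in\R^d$, $\lambda\geq0$},\qquad
\sup_{\lambda\geq0}|\psi(y_n+\lambda Y)-\psi(y_n)|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{perlow} and \eqref{bounds} on $I_n$, divide by $\ell_n$, and pass to
the limit. We get $\Hb(p)\geq-p\cdot Y$ for all $p$. Together with \eqref{N}, this
gives $\Hb(0)=0$ and $-Y\in\partial\Hb(0)$. So (A) fails.

Since $r_n/\ell_n\to0$, for large $n$ the excursion does not start on
$\partial B_{r_n}$. Hence $\alpha_n=0$ and $y_n/\ell_n\to Y$. By \eqref{bounds},
$g(y_n)\leq C$, and convexity yields
\[
g(y+\lambda Y)=\lim_n g\big((1-\lambda/\ell_n)y+(\lambda/\ell_n)y_n\big)\leq g(y).
\]
Finally, $(y_n+\lambda Y)/(\ell_n+\lambda)\to Y$ uniformly in $\lambda\geq0$. This
proves the claim on $\psi$, whose radial limit is a continuous function on $\Sph$.
\end{proof}

We now project the excursions on the torus. Let $X$ be the compact metrizable space
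of $\kappa$--Lipschitz curves $\xi:[0,+\infty)\to\T^d$, with locally uniform
convergence. The shifts are $\tau_h\xi:=\xi(h+\cdot)$, $h\geq0$. We denote by
$\Delta_h(\xi)$ and $A_h(\xi)$ the displacement and the $H$--action of any lift of
$\xi|_{[0,h]}$. On $X$, the first is continuous and the second is lower
semicontinuous. For $\sigma\in I_n$, set
\[
\Phi_n(\sigma):=\Big(\frac{\gamma_n(\sigma)}{|\gamma_n(\sigma)|},\
\pi\circ\gamma_n(\sigma+\cdot)\Big)\in\Sph\times X .
\]
Let $\mm_n$ be the image of Lebesgue measure on $[0,1]$ under
$s\mapsto(s,\Phi_n(\alpha_n+s\ell_n))$. Up to a subsequence, $\mm_n$ converges
weakly to a probability measure $\mm$ on $[0,1]\times\Sph\times X$. Its first
marginal is Lebesgue measure. We disintegrate it and define rotation vectors by
\[
\mm=ds\,\mu_s(dz)\,\nu_{s,z}(d\xi),\qquad
\rho(s,z):=\int_X\Delta_1\,d\nu_{s,z}.
\]

\begin{prop}\label{prop:meas}
There is a set $\Reg\subset(0,1)\times\Sph$, of full measure for $ds\,\mu_s(dz)$,
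such that:
\begin{itemize}
\item[(i)] $\nu_{s,z}$ is shift invariant for every $(s,z)\in\Reg$.
\item[(ii)] Let $(s_j,z_j)\in\Reg$ and $\xi_j\in\supp\nu_{s_j,z_j}$ for
$j=1,\dots,m$, with $s_1\leq\dots\leq s_m$. Let $U_j$ be a neighborhood of
$(z_j,\xi_j)$ and let $h>0$. For all large $n$ there are
$\sigma_1<\dots<\sigma_m$ such that $\Phi_n(\sigma_j)\in U_j$, and the intervals
$[\sigma_j,\sigma_j+h]$ are disjoint and contained in $I_n$.
\end{itemize}
Furthermore, if $\phi:\R^d\to\R$ is positively $1$--homogeneous and $C^1$ away from
$0$, then
\begin{equation}\label{transport}
\frac{d}{ds}\phi(\Gamma(s))=\int_\Sph D\phi(z)\cdot\rho(s,z)\,\mu_s(dz)
\qquad\hbox{for a.e.\ $s\in(0,1)$.}
\end{equation}
\end{prop}

\begin{proof}
(i) Replacing $\sigma$ with $\sigma+h$ moves the variable $s$ by $h/\ell_n$ and the
direction by at most $2\kappa h/r_n$. It acts as $\tau_h$ on the last component.
Therefore $\mm$ is invariant under $(s,z,\xi)\mapsto(s,z,\tau_h\xi)$. By uniqueness
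of the disintegration, almost every $\nu_{s,z}$ is invariant under $\tau_h$ for all
rational $h$. By continuity, it is invariant for all $h$.

(ii) For $U$ in a countable base of $\Sph\times X$, let $E_U$ be the set of $s$
such that $\supp\mm$ meets $\{s\}\times U$. At most countably many points of $E_U$
are isolated from the right in $E_U$. Let $\mathcal E$ be the countable set of all
such points, as $U$ varies. We define $\Reg$ as the set of pairs
$(s,z)\in(0,1)\times\Sph$ such that (i) holds, $s\notin\mathcal E$, and
$\{(s,z)\}\times\supp\nu_{s,z}\subset\supp\mm$. It has full measure.

We may take the $U_j$ in the base. Then $s_j\in E_{U_j}\setminus\mathcal E$. Choose
$s_m'\in E_{U_m}\cap(s_m,1)$, and then
$s_j'\in E_{U_j}\cap(s_j,s'_{j+1})$ for $j=m-1,\dots,1$. Take open intervals
$O_j\ni s_j'$ whose closures are disjoint and contained in $(0,1)$. We have
$\mm(O_j\times U_j)>0$, so $\mm_n(O_j\times U_j)>0$ for large $n$. This provides
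$\sigma_j\in\alpha_n+\ell_nO_j$ with $\Phi_n(\sigma_j)\in U_j$. Since
$\ell_n\to+\infty$, assertion (ii) follows.

To prove \eqref{transport}, write $\Phi_n(\sigma)=(z,\xi)$. As $D\phi$ is
continuous and $0$--homogeneous, and $r_n\to+\infty$,
\[
\phi(\gamma_n(\sigma+1))-\phi(\gamma_n(\sigma))=D\phi(z)\cdot\Delta_1(\xi)+o(1)
\quad\hbox{uniformly in $\sigma\in I_n$.}
\]
Integrate over $\sigma\in\alpha_n+\ell_n[s',s'']$ and divide by $\ell_n$. Since
$\phi\circ\gamma_n$ are equi-Lipschitz, the left-hand side becomes
$\phi(\Gamma_n(s''))-\phi(\Gamma_n(s'))+O(1/\ell_n)$. Letting $n\to+\infty$ gives
the integrated form of \eqref{transport}.
\end{proof}

By (ii) with $m=1$, lower semicontinuity, \eqref{bounds} and Lemma \ref{lem:low},
\begin{equation}\label{arcbound}
|A_h(\xi)|\leq C\qquad
\hbox{for all $h\geq0$, $(s,z)\in\Reg$, $\xi\in\supp\nu_{s,z}$.}
\end{equation}
Thus each $\nu_{s,z}$ has zero mean action and induces a Mather measure for $H$, as
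the escaping mass does in \cite{CDD}.

\section{The confined case}\label{sec:conf}

\begin{proof}[Proof of Proposition \ref{prop:main} in the confined case]
Up to a subsequence, $\gamma_n$ converges locally uniformly to a bounded
$\kappa$--Lipschitz curve $\xi:[0,+\infty)\to\R^d$. By \eqref{bounds}, lower
semicontinuity and Lemma \ref{lem:low}, the numbers $A^k:=A_G(\xi|_{[0,t_k]})$ are
bounded. Passing to a subsequence, we assume that $A^k$ and $\xi(t_k)$ converge.

Let $\eta>0$. Fix an index $*$ such that $|A^k-A^*|\leq\eta$ and
$|\xi(t_k)-\xi(t_*)|\leq\eta$ for $k\geq*$. Then fix $n$ such that $T_n>t_*$ and
\[
u(x,T_n)\leq a+\eta,\qquad |\gamma_n-\xi|\leq\eta\ \hbox{ on $[0,t_*]$},\qquad
A_G(\gamma_n|_{[0,t_*]})\geq A^*-\eta .
\]
Let $\zeta_k$ follow $\xi|_{[0,t_k]}$, then the segment from $\xi(t_k)$ to
$\gamma_n(t_*)$, and then $\gamma_n|_{[t_*,T_n]}$. Its duration lies in
$[t_k,t_k+T_n+2\eta]$. Its cost is at most $a+C\eta$, with $C$ independent of
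$\eta$.
\end{proof}

\section{The escaping case}\label{sec:esc}

\subsection{A polygon at infinity}
The first lemma selects the measures $\nu_{s,z}$ that we shall use.

\begin{lemma}\label{lem:polygon}
There exist pairs $(s_i,z_i)\in\Reg$ with $s_1\leq\dots\leq s_N$, weights
$\theta_i>0$ with $\sum_{i=1}^N\theta_i=1$, vectors $e_i\in\Sph$ and points
$Z_0,\dots,Z_N\in\R^d$ such that:
\begin{itemize}
\item[(a)] $Z_0=\lambda Y$ for some $\lambda>0$, $Z_N=0$, and
$Z_i-Z_{i-1}=\theta_i\,\rho(s_i,z_i)$;
\item[(b)] $b_i:=\min\{e_i\cdot Z_{i-1},e_i\cdot Z_i\}\geq0$, and
$e_i\cdot z_i>0$ whenever $b_i=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $Y=0$ and $\rho(s,z)=0$ for some $(s,z)\in\Reg$. Then we take $N=1$,
$Z_0=Z_1=0$ and $e_1=z$. We exclude this situation from now on. The condition
$\sum\theta_i=1$ can be ignored, since it is restored by a dilation.

Call a pair $(s,z)$ \emph{outward} if $\rho(s,z)$ is a positive multiple of $z$,
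and \emph{inward} if it is a negative multiple of $z$. It suffices to find a
polygon as in (a), with nonzero edges and ordered times $s_i$, such that:
\begin{itemize}
\item[(P1)] it visits the origin only at its end and, if $Y=0$, at its start;
\item[(P2)] the last pair is not outward and, if $Y=0$, the first pair is not
inward.
\end{itemize}
Indeed, an edge which misses the origin is strictly separated from it, and this
gives $e_i$ with $b_i>0$. For the last edge, (P2) says that
$z_N\neq-Z_{N-1}/|Z_{N-1}|$. So we can take $e_N$ in the direction of
$z_N+Z_{N-1}/|Z_{N-1}|$. If $Y=0$, we likewise take $e_1$ in the direction of
$z_1+Z_1/|Z_1|$.

\smallskip\noindent
{\bf Case 1: $\Gamma\not\equiv0$.} Where $\Gamma(s)\neq0$, put
$z(s):=\Gamma(s)/|\Gamma(s)|$. Since $\Gamma_n\to\Gamma$ uniformly, we have
$\mu_s=\delta_{z(s)}$ for a.e.\ such $s$. By \eqref{transport} with $\phi$ linear,
a.e.\ such $s$ is \emph{good}, in the sense that $(s,z(s))\in\Reg$ and
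$\dot\Gamma(s)=\rho(s,z(s))$.

Pick $\bar s$ with $\Gamma(\bar s)\neq0$, taking $\bar s=0$ if $Y\neq0$. Let
$s^+$ be the first zero of $\Gamma$ after $\bar s$. Let $O$ be the set of good
times $s\in(\bar s,s^+)$ for which $(s,z(s))$ is outward. On $O$ we have
$\dot\Gamma=f\,\Gamma$ with $f>0$, and we set $f:=0$ elsewhere. The function $f$ is
locally bounded on $[\bar s,s^+)$. Put $w(s):=\exp(-\int_{\bar s}^sf)\in(0,1]$.
Then $(w\Gamma)'$ vanishes a.e.\ on $O$ and equals $w\dot\Gamma$ a.e.\ off $O$.
Since $\Gamma(s^+)=0$,
\[
-\Gamma(\bar s)=\int_{(\bar s,s^+)\setminus O}w(s)\,\dot\Gamma(s)\,ds .
\]
Hence $-\Gamma(\bar s)$ is a positive combination of linearly independent vectors
$\rho(s,z(s))$, with $s\in(\bar s,s^+)$ good and $(s,z(s))$ not outward. Arranged
by increasing $s$, the terms of this combination form a polygon from
$\Gamma(\bar s)$ to $0$. By linear independence, it visits $0$ only at its end.
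This settles the case $Y\neq0$.

If $Y=0$, apply the same argument backward in time, from $\bar s$ to the last zero
of $\Gamma$ before $\bar s$. It shows that $\Gamma(\bar s)$ is a positive
combination of linearly independent vectors $\rho(s,z(s))$, with $s<\bar s$ good
and $(s,z(s))$ not inward. We obtain a polygon from $0$ to $\Gamma(\bar s)$ which
visits $0$ only at its start. The two polygons together satisfy (P1)--(P2).

\smallskip\noindent
{\bf Case 2: $\Gamma\equiv0$.} Use \eqref{transport} for a countable family of
functions which is dense in $C^1(\Sph)$. We find $s$ such that
$\Reg_s:=\{z:(s,z)\in\Reg\}$ has full $\mu_s$--measure and, writing
$\rho(z):=\rho(s,z)$,
\begin{equation}\label{balance}
\int_\Sph D\phi(z)\cdot\rho(z)\,\mu_s(dz)=0
\qquad\hbox{for every $\phi$ as in \eqref{transport}.}
\end{equation}
Suppose that $\rho(z)=f(z)z$ for $\mu_s$--a.e.\ $z$. Euler's identity would give
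$\int f\phi\,d\mu_s=0$ for all $\phi\in C^1(\Sph)$. Then $\rho=0$ a.e., which we
have excluded. So $\rho(z)\notin\R z$ on a set of positive measure.

Let $E$ be the smallest linear subspace containing $\rho(z)$ for a.e.\ $z$. The
convex cone generated by $\rho(\Reg_s)\cap E$ is all of $E$. If not, a nonzero
linear form on $E$ would be nonnegative on this cone. By \eqref{balance} with
$\phi$ linear, the form would vanish at $\rho(z)$ for a.e.\ $z$, contradicting the
minimality of $E$.

Pick $z^0\in\Reg_s$ with $\rho(z^0)\in E\setminus\R z^0$. Then $(s,z^0)$ is neither
inward nor outward. We can write
\[
\rho(z^0)+\theta^1\rho(z^1)+\dots+\theta^l\rho(z^l)=0,
\]
where $\theta^j>0$, $z^j\in\Reg_s$, and $\rho(z^1),\dots,\rho(z^l)$ are linearly
independent. The closed polygon with these edges satisfies (P1), both in this order
and in the reverse one. If $(s,z^l)$ is not outward, the given order satisfies
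(P2). If it is outward, then it is not inward, and the reverse order satisfies
(P2).
\end{proof}

Next we realize each edge by a number of arcs which does not depend on the time
scale. Set $m_0:=(d+1)^2+1$.

\begin{lemma}\label{lem:arcs}
Let $\nu$ be a shift invariant probability measure on $X$, and put
$\rho:=\int\Delta_1\,d\nu$. Let $e\in\Sph$ and $t>0$. There are
$\xi_1,\dots,\xi_{m_0}\in\supp\nu$ and $h_1,\dots,h_{m_0}\geq0$, with
$\sum h_j=t$, having the following property. The path $\omega:[0,t]\to\R^d$ which
starts at $0$ and performs, one after the other, the increments of the lifts of
$\xi_j|_{[0,h_j]}$ satisfies
\[
\omega(t)=t\rho,\qquad
e\cdot(\omega(h)-h\rho)\geq0\quad\hbox{for all $h\in[0,t]$.}
\]
\end{lemma}

\begin{proof}
The map $h\mapsto\int\Delta_h\,d\nu$ is additive and continuous, so
$\int\Delta_t\,d\nu=t\rho$. By Carath\'eodory's theorem,
$t\rho=\sum_{l=0}^d\lambda_l\Delta_t(\eta_l)$ for some $\eta_l\in\supp\nu$ and some
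$\lambda_l\geq0$ with sum $1$.

For each $l$, apply Theorem \ref{thm:SW} on $[0,t]$ to the normalizations of the
$d+1$ measures $dh$ and $(\kappa+1+\dot\eta_l^{\,i})\,dh$, $i=1,\dots,d$. We get at
most $d+1$ disjoint intervals, of total length $\lambda_lt$, on which the
displacements of $\eta_l$ add up to $\lambda_l\Delta_t(\eta_l)$. The shifts map
$\supp\nu$ into itself. So we have at most $(d+1)^2$ arcs of the required form,
with total duration $t$ and total displacement $t\rho$.

Let $\omega$ be the corresponding path. The function
$h\mapsto e\cdot(\omega(h)-h\rho)$ vanishes at $0$ and at $t$. Cut $\omega$ at a
minimum point of this function and exchange the two parts, as in the classical
cycle lemma \cite{Sp}. The function associated with the new path is nonnegative,
and at most one more arc has been created. We complete the list with arcs of zero
duration.
\end{proof}

\subsection{Exchanging arcs}

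\begin{proof}[Proof of Proposition \ref{prop:main} in the escaping case]
We fix the objects given by Lemma \ref{lem:polygon} and set $m:=Nm_0$.

\smallskip\noindent
{\bf Step 1: arcs of total duration $t_k$.} For $i=1,\dots,N$, apply Lemma
\ref{lem:arcs} to $\nu_{s_i,z_i}$, the vector $e_i$ and the time $\theta_it_k$.
List the resulting $m$ arcs in order. The $j$-th arc comes from an edge $i=i(j)$
which does not depend on $k$. Lift it to a curve $\xi_j^k:[0,h_j^k]\to\R^d$ with
$p_j^k:=\xi_j^k(0)\in[0,1]^d$. Define
\[
W_0^k:=t_kZ_0,\qquad W_j^k:=W_{j-1}^k+\Delta\xi_j^k,\qquad
A^k:=\sum_{j=1}^mA_H(\xi_j^k).
\]
By the two lemmas, $\sum_jh_j^k=t_k$, $W_m^k=0$, and
\begin{equation}\label{half}
e_i\cdot\big(W_{j-1}^k+\xi_j^k(h)-p_j^k\big)\geq t_kb_i
\qquad\hbox{for $h\in[0,h_j^k]$, $i=i(j)$.}
\end{equation}
By \eqref{arcbound}, the sequence $(A^k)$ is bounded.

\smallskip\noindent
{\bf Step 2: a reference index.} Pass to a subsequence in $k$ along which $A^k$,
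$p_j^k$ and $\pi(W_j^k)$ converge for all $j$. We also arrange that each sequence
$(W_j^k)_k$ either converges in $\R^d$ or tends to infinity. If $Y\neq0$, then (B)
holds by Lemma \ref{lem:Y}. In that case we further arrange, by almost periodicity,
that $\varphi(\cdot+W_0^k)$ converges uniformly on $\R^d$.

Let $\eta\in(0,1)$. There are an index $*$ and, for $k\geq*$, vectors
$\Sigma_0^k,\dots,\Sigma_m^k\in\Z^d$ such that
\begin{equation}\label{close}
|A^k-A^*|\leq\eta,\qquad|p_j^k-p_j^*|\leq\eta,\qquad
|W_j^k-W_j^*-\Sigma_j^k|\leq\eta .
\end{equation}
If $(W_j^k)_k$ converges, we can take $\Sigma_j^k=0$ for all $k\geq*$. Otherwise
$|\Sigma_j^k|\to+\infty$. The first alternative holds for $j=m$, and also for $j=0$
when $Y=0$. If $Y\neq0$, we also require
\begin{equation}\label{apclose}
|\varphi(y+W_0^k-W_0^*)-\varphi(y)|\leq\eta
\qquad\hbox{for all $y\in\R^d$, $k\geq*$.}
\end{equation}

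\smallskip\noindent
{\bf Step 3: a reference minimizer.} Apply Proposition \ref{prop:meas}(ii) to the
$m$ arcs of index $*$. For all large $n$, we find disjoint intervals
$J_j=[\sigma_j,\sigma_j+h_j^*]\subset I_n$, in increasing order, and vectors
$K_j\in\Z^d$ such that
\begin{align}
&|\gamma_n(\sigma_j+h)-\xi_j^*(h)-K_j|\leq\eta
\quad\hbox{for $h\in[0,h_j^*]$},\label{shadow}\\
&A_G(\gamma_n|_{J_j})\geq A_H(\xi_j^*)-\eta,\label{lsc}\\
&e_i\cdot\gamma_n(\sigma_j)>R+|W_{j-1}^*|+3
\quad\hbox{if $b_i=0$, $i=i(j)$.}\label{far}
\end{align}
For \eqref{lsc} we used lower semicontinuity and the fact that $L_G=L_H$ along the
excursion. For \eqref{far} we used that $|\gamma_n(\sigma_j)|\geq r_n\to+\infty$,
that the direction of $\gamma_n(\sigma_j)$ is close to $z_i$, and that
$e_i\cdot z_i>0$.

Fix one such $n$, large enough that $u(x,T_n)\leq a+\eta$. If $Y\neq0$, we also ask
that $\alpha_n=0$ and that the supremum in \eqref{data} is at most $\eta$. From now
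on only $k$ varies.

\smallskip\noindent
{\bf Step 4: the new curve.} Removing $J_1,\dots,J_m$ from $[0,T_n]$ leaves $m+1$
intervals, whose closures we call $J_0',\dots,J_m'$. Put
\[
\beta_j:=\gamma_n|_{J_j'}+\Sigma_j^k\quad(0\leq j\leq m),\qquad
\chi_j:=\xi_j^k+K_j+\Sigma_{j-1}^k\quad(1\leq j\leq m).
\]
By \eqref{close} and \eqref{shadow}, the end of $\beta_{j-1}$ is within $2\eta$ of
the start of $\chi_j$. The end of $\chi_j$ is the point
$p_j^k+W_j^k-W_{j-1}^k+K_j+\Sigma_{j-1}^k$. The start of $\beta_j$ is within $\eta$
of $p_j^*+W_j^*-W_{j-1}^*+K_j+\Sigma_j^k$. By \eqref{close}, the end of $\chi_j$ is
therefore within $4\eta$ of the start of $\beta_j$.

Let $\zeta_k$ follow $\beta_0,\chi_1,\beta_1,\dots,\chi_m,\beta_m$, joined by
segments. It is $\kappa$--Lipschitz, and it ends at $x$ because $\Sigma_m^k=0$. Its
duration is $T_n-t_*+t_k$ plus a number in $[0,6m\eta]$. Since $T_n\geq t_*$, this
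lies in $[t_k,t_k+\Lambda]$ with $\Lambda:=T_n+6m$.

\smallskip\noindent
{\bf Step 5: the cost, for large $k$.} We first claim that
$A_G(\beta_j)=A_G(\gamma_n|_{J_j'})$. This is clear if $\Sigma_j^k=0$. Otherwise
$|\Sigma_j^k|\to+\infty$, and either $0<j<m$, or $j=0$ and $\alpha_n=0$. In both
situations $J_j'\subset I_n$. Then $\gamma_n|_{J_j'}$ avoids $B_R$, and so does its
translate $\beta_j$ for large $k$. The claim follows from (G3).

Next, \eqref{close} and \eqref{shadow} show that $\chi_j(h)$ is within $3\eta$ of
\[
\big(W_{j-1}^k+\xi_j^k(h)-p_j^k\big)+\big(\gamma_n(\sigma_j)-W_{j-1}^*\big).
\]
By \eqref{half}, with $i=i(j)$,
\[
e_i\cdot\chi_j(h)\geq t_kb_i+e_i\cdot\gamma_n(\sigma_j)-|W_{j-1}^*|-3 .
\]
If $b_i=0$, the right-hand side exceeds $R$ by \eqref{far}. If $b_i>0$, it exceeds
$R$ for large $k$. So $\chi_j$ avoids $B_R$, and $A_G(\chi_j)=A_H(\xi_j^k)$. Adding
up and using \eqref{lsc} and \eqref{close}, we get
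\[
A_G(\zeta_k)\leq A_G(\gamma_n)-(A^*-m\eta)+A^k+Cm\eta\leq A_G(\gamma_n)+Cm\eta .
\]

Finally, $\zeta_k$ starts at $y_n+\Sigma_0^k$. If $Y=0$, this point is $y_n$. If
$Y\neq0$, it is within $\eta$ of $y_n+W_0^k-W_0^*$, and
$W_0^k-W_0^*=(t_k-t_*)Z_0$ is a nonnegative multiple of $Y$. Then \eqref{data},
\eqref{apclose} and the Lipschitz continuity of $u_0$ give
$u_0(y_n+\Sigma_0^k)\leq u_0(y_n)+C\eta$.

The cost of $\zeta_k$ is thus at most $a+Cm\eta$. Neither $C$ nor $m$ depends on
$\eta$, so the proof is complete.
\end{proof}

\section{Asymptotic convergence}\label{sec:conv}

\begin{teorema}\label{thm:conv}
Assume \eqref{N}, and let $u_0$ be Lipschitz and bounded from below. Suppose that
{\rm(A)} or {\rm(B)} holds, and that $\liminf_{t\to+\infty}u(x,t)<+\infty$ for
every $x$. Then $u(\cdot,t)$ converges locally uniformly to a solution of
$G(x,Du)=0$.
\end{teorema}

\begin{proof}
Fix $x$, let $a:=\liminf_{t\to+\infty}u(x,t)$, and choose $t_k\uparrow+\infty$
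along which $u(x,t_k)$ tends to $\limsup_{t\to+\infty}u(x,t)$. Let $\eps>0$ and let
$\zeta_k$ be given by Proposition \ref{prop:main}. We have
$A_G(\zeta_k)\leq a+\eps-\inf u_0$. By Lemma \ref{lem:time}, for large $k$ we can
reparametrize $\zeta_k$ on $[0,t_k]$ at an extra cost of at most $\eps$. Hence
$u(x,t_k)\leq a+2\eps$ for infinitely many $k$, and so $u(x,t)\to a$.

The convergence is locally uniform because $u$ is Lipschitz. The limit is a
solution by stability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The set $Q$ is nonempty, compact and convex, and it contains all subgradients of
$g$. Thus $g\leq g(0)+\sigma_Q$. Normalize by $(P,c)$, where $P$ minimizes $\Hb$ on
$Q$. Then \eqref{N} and (B) hold, and $u_0$ is bounded from below. If $u_0$ is
Lipschitz, convergence follows from Proposition \ref{prop:finite} and Theorem
\ref{thm:conv}.

In general, $\varphi$ and $\psi$ are bounded and uniformly continuous. Their
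mollifications are Lipschitz, satisfy (ii)--(iii), and converge uniformly. Since
$\mathcal S_t$ does not increase the sup distance, $u(\cdot,t)$ converges to a
solution $u_\infty$ in this case as well.

We identify the limit as in \cite{II3}. The function
$v:=\inf_{t\geq0}\mathcal S_tu_0$ is finite by Lemma \ref{lem:low}. Moreover,
$\mathcal S_sv=\inf_{t\geq s}\mathcal S_tu_0$ increases with $s$ from $v$ to
$u_\infty$. In particular $v\leq\mathcal S_sv$, so $v$ is a subsolution by
\eqref{dom}. Any subsolution $w\leq u_0$ satisfies
$w\leq\mathcal S_tw\leq\mathcal S_tu_0$ for all $t$. Hence $v=u_0^-$. Finally, any
solution $w\geq v$ satisfies $w=\mathcal S_sw\geq\mathcal S_sv$ for all $s$, and so
$w\geq u_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Normalize by $(0,c(G))$.

In cases (I) and (II), conditions \eqref{N} and (A) hold and $c_f(G)=0$. By uniform
approximation, we may assume that $u_0$ is $K$--Lipschitz. Proposition
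\ref{prop:finite} applies with $Q=\overline B_K$ and $c=0$. Theorem \ref{thm:conv}
then gives convergence, and the limit is identified as in the previous proof.

In case (III), we have $\Hb(0)=0$ and $c_f(G)=-b<0$. By Proposition \ref{prop:cf},
there is $P$ with $\Hb(P)\leq-b$. Lemma \ref{lem:low}, applied after normalizing by
$(P,-b)$, gives
\begin{equation}\label{drift}
A_G(\gamma)\geq b\,\ell(\gamma)+P\cdot\Delta\gamma-C
\qquad\hbox{for every curve $\gamma$.}
\end{equation}
Let $u_0(y):=\sin\log\log(3+|y|)$, and let $v$ be the solution with zero datum. By
Theorem \ref{thm1}, $v(0,t)$ has a finite limit. Also, $|u-v|\leq1$. So the
minimizers for $u(0,t)$ and for $v(0,t)$ have action bounded from above. By
\eqref{drift}, for large $t$ they start at points $y$ with
$\delta t\leq|y|\leq\kappa t$, for a fixed $\delta>0$. At such points
$u_0(y)=\sin\log\log t+o(1)$. Therefore
\[
u(0,t)=v(0,t)+\sin\log\log t+o(1),
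\]
which has no limit.

For the last assertion, recall that $c_f(H)=\min\Hb$. If $D\Hb(0)=0$, we are in
case (II). If $D\Hb(0)\neq0$, we are in case (III).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Normalize by $(P,c_f(G))$, where $P$ minimizes $\Hb$. This replaces $h_t(y,x)$ with
$h_t(y,x)+c_f(G)t-P\cdot(x-y)$, and \eqref{N} holds by Proposition \ref{prop:cf}.
Take $u_0:=K|\cdot-\,y|$, where $K:=1+\sup\{|L_G(z,q)|:z\in\R^d,\ |q|\leq1\}$. By
Theorem \ref{thm1}, $u(x,t)$ has a finite limit. Clearly $u(x,t)\leq h_t(y,x)$.

Conversely, by Lemma \ref{lem:low}, a minimizer for $u(x,t)$ starts at a bounded
distance from $y$. Precede it with the segment from $y$ to its starting point. We
obtain a $\kappa$--Lipschitz curve from $y$ to $x$, with duration $t+O(1)$ and
action at most $u(x,t)$. Lemma \ref{lem:time} gives $h_t(y,x)\leq u(x,t)+o(1)$.
\end{proof}

\begin{oss}\label{rem:min}
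Let $u_0$ be the minimum of finitely many data $u_0^i$ as in Theorem \ref{thm1},
with constants $c_i$. Then $u=\min_iu^i$. So $u(\cdot,t)+ct$ converges for
$c:=\max_ic_i$, and its limit is the minimum of the limits for which $c_i=c$. A
continuous piecewise affine function with finitely many pieces is a finite minimum
of finite maxima of affine functions \cite{Ov}. Hence convergence holds for all
such data.
\end{oss}

\begin{oss}
Proposition \ref{prop:main} holds for Hamiltonians which are only convex, since its
proof does not use Lemma \ref{lem:time}. It implies that the set
$\{t:u(x,t)\leq a+\eps\}$ has bounded gaps. Indeed, it cannot miss a sequence of
intervals $[t_k,t_k+k]$ with $t_k\uparrow+\infty$.
\end{oss}

\appendix
\section{}

The first example shows that the condition $D\Hb(0)=0$ in Theorem \ref{thm2}(II)
cannot be weakened to $0\in\partial\Hb(0)$.

\begin{example}\label{ex1}
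Let $d=2$, $b(x):=\cos2\pi x_2$, $U(x):=\sin^22\pi x_2$, and
\[
G(x,p)=H(x,p):=\tfrac12|p|^2+b(x)p_1-U(x).
\]
Then $L_H(x,q)=\frac12|q-(b(x),0)|^2+U(x)\geq0$. The lines $x_2=0$ and $x_2=1/2$,
traveled with velocities $(1,0)$ and $(-1,0)$ respectively, have zero action. By
\eqref{perlow}, $\Hb(p)\geq|p_1|$. Since $H(x,0)\leq0$, we get
$\Hb(0)=\min\Hb=c_f(H)=0$.

A curve which ends at the origin and does not stay in the strip $|x_2|<1/6$ has
action at least $\beta:=\int_0^{1/6}\sqrt2\,\sin(2\pi r)\,dr>0$. Take
$u_0(y):=\frac\beta3\sin\log\log(3+|y_1|)$. We have $u(0,t)\leq u_0(-t,0)$, so the
minimizers for $u(0,t)$ have action at most $2\beta/3$. They therefore stay in the
strip, where $1/2\leq b\leq1$. By the Cauchy--Schwarz inequality,
$|\int_0^t(\dot\gamma_1-b(\gamma))\,ds|\leq\sqrt{2\beta t}$. So, for large $t$,
their starting points satisfy $t/4\leq|y_1|\leq2t$. It follows that
$u(0,t)=\frac\beta3\sin\log\log t+o(1)$.
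\end{example}

The second example shows that Theorem \ref{thm1} fails for perturbations which only
decay like $1/|x|$, even when $u_0=0$.

\begin{example}
Let $d=1$, $H(p):=p^2/2+p$, $f(x):=\sin\log\sqrt{1+x^2}$, and
$G(x,p):=H(p-f'(x))$. Then $G-H=O(1/|x|)$, locally uniformly in $p$. If $u_0=0$,
the function $u-f$ solves the equation for $H$ with datum $-f$. Hence $u$ is
bounded and
\[
u(0,t)=\min_y\Big\{-f(y)+\frac{(y+t)^2}{2t}\Big\}=-f(t)+o(1),
\]
because minimum points satisfy $|y+t|\leq2\sqrt t$. So $u(0,t)$ has no limit.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCD} M.~Bardi and I.~Capuzzo Dolcetta, \emph{Optimal control and viscosity
solutions of Hamilton--Jacobi--Bellman equations}, Birkh\"auser, Boston, 1997.

\bibitem{BLNP} G.~Barles, O.~Ley, T.-T.~Nguyen and T.~V.~Phan, \emph{Large time
behavior of unbounded solutions of first-order Hamilton--Jacobi equations in the
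whole space}, arXiv:1709.08387.

\bibitem{BR} G.~Barles and J.-M.~Roquejoffre, \emph{Ergodic type problems and large
time behaviour of unbounded solutions of Hamilton--Jacobi equations}, Comm. Partial
Differential Equations 31 (2006), 1209--1225.

\bibitem{BS1} G.~Barles and P.~E.~Souganidis, \emph{On the large time behavior of
solutions of Hamilton--Jacobi equations}, SIAM J. Math. Anal. 31 (2000), 925--939.

\bibitem{BS2} G.~Barles and P.~E.~Souganidis, \emph{Some counterexamples on the
asymptotic behavior of the solutions of Hamilton--Jacobi equations}, C. R. Acad.
Sci. Paris S\'er. I 330 (2000), 963--968.

\bibitem{Bu} D.~Burago, \emph{Periodic metrics}, Adv. Soviet Math. 9 (1992),
205--210.

\bibitem{CDD} I.~Capuzzo Dolcetta and A.~Davini, \emph{On the vanishing discount
approximation for compactly supported perturbations of periodic Hamiltonians: the
1d case}, Comm. Partial Differential Equations 48 (2023), 576--622.

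\bibitem{D26} A.~Davini, \emph{Vanishing discount selection for constant-sign local
perturbations of periodic Hamiltonians}, arXiv:2610.04149.

\bibitem{DS} A.~Davini and A.~Siconolfi, \emph{A generalized dynamical approach to
the large time behavior of solutions of Hamilton--Jacobi equations}, SIAM J. Math.
Anal. 38 (2006), 478--502.

\bibitem{F98} A.~Fathi, \emph{Sur la convergence du semi-groupe de Lax--Oleinik},
C. R. Acad. Sci. Paris S\'er. I 327 (1998), 267--270.

\bibitem{FM} A.~Fathi and E.~Maderna, \emph{Weak KAM theorem on non compact
manifolds}, NoDEA Nonlinear Differential Equations Appl. 14 (2007), 1--27.

\bibitem{FS} A.~Fathi and A.~Siconolfi, \emph{PDE aspects of Aubry--Mather theory
for quasiconvex Hamiltonians}, Calc. Var. Partial Differential Equations 22 (2005),
185--228.

\bibitem{II1} N.~Ichihara and H.~Ishii, \emph{Asymptotic solutions of
Hamilton--Jacobi equations with semi-periodic Hamiltonians}, Comm. Partial
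Differential Equations 33 (2008), 784--807.

\bibitem{II2} N.~Ichihara and H.~Ishii, \emph{The large-time behavior of solutions
of Hamilton--Jacobi equations on the real line}, Methods Appl. Anal. 15 (2008),
223--242.

\bibitem{II3} N.~Ichihara and H.~Ishii, \emph{Long-time behavior of solutions of
Hamilton--Jacobi equations with convex and coercive Hamiltonians}, Arch. Ration.
Mech. Anal. 194 (2009), 383--419.

\bibitem{I08} H.~Ishii, \emph{Asymptotic solutions for large time of
Hamilton--Jacobi equations in Euclidean $n$ space}, Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire 25 (2008), 231--266.

\bibitem{LPV} P.-L.~Lions, G.~Papanicolaou and S.~R.~S.~Varadhan,
\emph{Homogenization of Hamilton--Jacobi equations}, unpublished manuscript, 1987.

\bibitem{Mane} R.~Ma\~n\'e, \emph{Generic properties and problems of minimizing
measures of Lagrangian systems}, Nonlinearity 9 (1996), 273--310.

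\bibitem{NR} G.~Namah and J.-M.~Roquejoffre, \emph{Remarks on the long time
behaviour of the solutions of Hamilton--Jacobi equations}, Comm. Partial
Differential Equations 24 (1999), 883--893.

\bibitem{Ov} S.~Ovchinnikov, \emph{Max-min representation of piecewise linear
functions}, Beitr\"age Algebra Geom. 43 (2002), 297--302.

\bibitem{PS} G.~P.~Paternain and A.~Sorrentino, \emph{Symplectic and contact
properties of the Ma\~n\'e critical value of the universal cover}, arXiv:1309.1001.

\bibitem{Sp} F.~Spitzer, \emph{A combinatorial lemma and its application to
probability theory}, Trans. Amer. Math. Soc. 82 (1956), 323--339.

\bibitem{SW} W.~Stromquist and D.~R.~Woodall, \emph{Sets on which several measures
agree}, J. Math. Anal. Appl. 108 (1985), 241--248.

\bibitem{TY} H.~V.~Tran and Y.~Yu, \emph{Optimal convergence rate for periodic
homogenization of convex Hamilton--Jacobi equations}, Indiana Univ. Math. J.;
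arXiv:2112.06896.

\end{thebibliography}

\end{document}
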